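\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\LexCycle}{LexCycle}
\DeclareMathOperator{\LexBFS}{LexBFS}
\DeclareMathOperator{\fst}{first}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{LexCycle Two for Permutation Graphs\\ and Beyond Domino-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $\LexBFS$ is run repeatedly on a graph, each sweep breaking ties with the previous one, the orderings eventually become periodic. The period is known to be $2$ for cocomparability graphs with no induced domino, and for those with no induced $\overline{P_2\cup P_3}$. We prove that it is $2$ for a class that contains both of these classes and all permutation graphs, and that is closed under substitution. On $n$ vertices the cycle is reached within $2n^2$ sweeps, and within $3n$ sweeps for a subclass that still contains all domino-free cocomparability graphs. In terms of the dimension of the underlying partial order, the result is best possible.
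\end{abstract}

\section{Introduction}

Lexicographic breadth first search, or $\LexBFS$ \cite{RTL}, orders the vertices of a graph by the following rule: of two unvisited vertices, it prefers the one adjacent to the earliest visited vertex that distinguishes them. The variant $\LexBFS^+(G,\sigma)$ \cite{Simon} settles every remaining tie in favour of the vertex that is last in a given ordering $\sigma$. An initial ordering $\sigma_0$ thus determines a sequence of \emph{sweeps} $\sigma_{i+1}=\LexBFS^+(G,\sigma_i)$. Charbit, Habib, Mouatadid and Naserasr \cite{CHMN} defined $\LexCycle(G)$ as the largest eventual period of such a sequence, and asked both how large the period can be and how soon it is reached.

These questions are of particular interest for \emph{cocomparability graphs}, in which two vertices are adjacent when they are incomparable in some partial order. A linear extension of such a partial order is called a \emph{cocomparability ordering}.

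\begin{theorem}[Dusart and Habib \cite{DH}]\label{thm:DH}
If $G$ is a cocomparability graph on $n$ vertices, then $\sigma_n$ is a cocomparability ordering, for every choice of $\sigma_0$.
\end{theorem}

Dusart and Habib conjectured that these graphs have $\LexCycle=2$. The main theorem of \cite{CHMN} proves this when there is no induced \emph{domino}, that is, no induced $2\times3$ grid. It gives no bound on the number of sweeps. Gao and Xu \cite{GX} proved the conjecture when there is no induced $\overline{P_2\cup P_3}$, which is a $4$-cycle together with a vertex adjacent to exactly three of its vertices. Neither result covers the permutation graphs.

We extend both results. The two $4$-cycles of a domino are its \emph{squares}. A \emph{forked domino} is a graph on seven vertices, made of an induced domino $H$ and a vertex $w$, such that
\begin{itemize}
\item $w$ has exactly three neighbours on one of the squares of $H$, and
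\item $w$ is not a \emph{twin} of any $z\in V(H)$, meaning that $w$ and $z$ do not have the same neighbours in $H-z$.
\end{itemize}
A forked domino contains both a domino and a $\overline{P_2\cup P_3}$.

\begin{theorem}\label{thm:main}
Let $G$ be a cocomparability graph on $n\ge2$ vertices. Suppose that every prime induced subgraph of $G$ that contains a forked domino is a permutation graph. Then $\LexCycle(G)=2$. More precisely, for every $\sigma_0$ we have $\sigma_i=\sigma_{i+2}$ for all $i\ge 2n^2$. If $G$ contains no forked domino, this holds for all $i\ge3n$.
\end{theorem}

\begin{corollary}\label{cor:main}
Permutation graphs on at least two vertices have $\LexCycle=2$. So do all graphs on at least two vertices built by substitution from permutation graphs, domino-free cocomparability graphs and $\overline{P_2\cup P_3}$-free cocomparability graphs.
\end{corollary}

The corollary follows because substitution preserves cocomparability graphs and creates no new prime induced subgraph.

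Some hypothesis is needed in Theorem~\ref{thm:main}. Permutation graphs correspond to partial orders of dimension at most $2$, and Proposition~\ref{prop:example} gives an order of dimension $3$ with period $4$. The bound $3n$ is optimal up to a constant factor: Cao, Li and Wu \cite{CLW} showed that about $n/2$ sweeps may be needed on an interval graph just to reach an interval ordering. They also lowered $n$ to $\lceil n/2\rceil$ in Theorem~\ref{thm:DH}, which reduces our bounds accordingly. On their own class, Gao and Xu need only a constant number of sweeps after the first cocomparability ordering, and we do not recover that bound.

Our proofs use three earlier ideas. The first position where $\sigma_i$ and $\sigma_{i+2}$ differ is the main tool of \cite{CHMN}. Ladders of leftmost private neighbours were built in \cite{GX}. The forcing rule for orientations is due to Gallai \cite{Gallai}.

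Section~\ref{sec:flips} describes the sweeps in terms of the partial order. Section~\ref{sec:forked} treats graphs without forked dominoes. Section~\ref{sec:perm} treats permutation graphs, and then combines the two cases. Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notations}

All subgraphs are induced. A \emph{module} is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. A graph on at least four vertices is \emph{prime} if its only nonempty modules are the singletons and the whole vertex set. The domino is prime. So is every forked domino, since $w$ is not a twin and has both a neighbour and a non-neighbour in $H$.

We use two classical facts (see \cite{Gallai,Golumbic}). A cocomparability graph is a permutation graph if and only if it has a transitive orientation. If a graph on at least two vertices and its complement are both connected, then the maximal proper modules partition the vertex set, and the quotient graph is prime.

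We write $u\prec_i v$ if $u$ precedes $v$ in $\sigma_i$, and $\fst_i S$ for the first vertex of a set $S$ in $\sigma_i$. In a partial order $<$, let
\[
D(u)=\{z:z<u\},\qquad U(u)=\{z:z>u\},
\]
\[
\Delta(u,v)=D(u)\triangle D(v),\qquad \nabla(u,v)=U(u)\triangle U(v).
\]
For a set $S$, let $D[S]$ (resp.\ $U[S]$) consist of $S$ and all vertices below (resp.\ above) some vertex of $S$.

\section{Sweeps, Flips and Ladders}\label{sec:flips}

By Theorem~\ref{thm:DH}, after discarding $n$ sweeps we may assume that $\sigma_0$ is a cocomparability ordering. We do so from now on, and we write $u<v$ if $u\prec_0v$ and $uv\notin E$. This is a partial order whose incomparable pairs are the edges of $G$.

The Flipping Lemma of \cite{CDHK} states that $\LexBFS^+$, applied to a cocomparability ordering, reverses every non-adjacent pair. Hence $\sigma_i$ is a linear extension of $<$ for even $i$, and of $>$ for odd $i$. Each statement below therefore has a \emph{dual}, obtained by exchanging $D$ and $U$, even and odd, bottom and top. We prove only one of the two.

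\begin{lemma}\label{lem:rule}
Let $i\ge1$ be even and let $u\ne v$. If $D(u)=D(v)$, then $u\prec_iv$ if and only if $v\prec_{i-1}u$. Otherwise, $u\prec_iv$ if and only if $\fst_i\Delta(u,v)\in D(v)$.
\end{lemma}
\begin{proof}
Suppose that $u\prec_iv$, and let $S$ be the set of vertices preceding $u$ in $\sigma_i$. The non-neighbours of $u$ and $v$ in $S$ form the sets $D(u)$ and $D(v)\cap S$. If these sets differ, the first vertex on which they differ is a neighbour of $u$, so it lies in $D(v)$. If they are equal, then either $D(u)\subsetneq D(v)$, or $D(u)=D(v)$ and the tie was broken in favour of $u$. The converses follow by exchanging $u$ and $v$.
\end{proof}

Apart from the example below, we use nothing about the sweeps except this lemma and the fact that they are alternately linear extensions of $<$ and $>$.

We say that $(u,v)$ \emph{flips at step $i$} if $u\prec_iv$ and $v\prec_{i+2}u$. An unordered pair flips if it does so in one of its two orders. Only edges can flip.

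\begin{lemma}\label{lem:flip}
Let $i\ge1$ be even.
\begin{enumerate}[(i)]
\item If $D(u)=D(v)$, then $(u,v)$ flips at step $i$ if and only if $(v,u)$ flips at step $i-1$.
\item If $D(u)\neq D(v)$ and $(u,v)$ flips at step $i$, let $u'=\fst_i\Delta(u,v)$ and $v'=\fst_{i+2}\Delta(u,v)$. Then $u'\in D(v)\setminus D(u)$ and $v'\in D(u)\setminus D(v)$, the pair $(u',v')$ flips at step $i$, and $D(u')\cup D(v')\subseteq D(u)\cap D(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything but the last inclusion is immediate from Lemma~\ref{lem:rule}. A vertex below $u'$ lies in $D(v)$ and precedes $u'$ in $\sigma_i$, so it also lies in $D(u)$. The same argument applies to $v'$.
\end{proof}

A \emph{ladder of length $k$} consists of two paths $x_0\dots x_k$ and $y_0\dots y_k$ of $G$, its \emph{rails}, together with edges $x_jy_j$, its \emph{rungs}, such that $x_j<y_{j+1}$, $y_j<x_{j+1}$, and both vertices of rung $j$ are below both vertices of rung $j+2$. Rung $0$ is the \emph{bottom} and rung $k$ is the \emph{top}. A ladder of length $2$ is a domino.

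Starting from a flip at an even step, apply Lemma~\ref{lem:flip}(ii) until a pair with equal sets $D$ is reached. The successive pairs form a ladder, listed from the top, which we call the \emph{descent} of the flip. All its rungs flip at that step, with the same rail in first position. Dually, a flip at an odd step has an \emph{ascent}.

\begin{proposition}\label{prop:example}
There is a partial order of dimension at most $3$ and height $3$ whose incomparability graph has $\LexCycle\ge4$.
\end{proposition}
\begin{proof}
Take the order on nine elements generated by
\[
a_0<b_3,b_4,\quad a_1<b_1,b_3,\quad a_2<b_2,b_4,\quad b_1,b_4<c_1,\quad b_2,b_3<c_2 .
\]
It is the intersection of the three linear orders
\[
a_1b_1a_0b_3a_2b_4c_1b_2c_2,\qquad a_2b_2a_0a_1b_3c_2b_1b_4c_1,\qquad a_0a_2b_4a_1b_1c_1b_2b_3c_2 .
\]
From $\sigma_0=a_0a_1a_2b_2b_1b_4b_3c_1c_2$ we get
\[
\sigma_1=c_2c_1b_4b_1b_3b_2a_1a_2a_0,\qquad \sigma_2=a_0a_2a_1b_1b_2b_3b_4c_2c_1 .
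\]
The automorphism $(a_1a_2)(b_1b_2)(b_3b_4)(c_1c_2)$ exchanges $\sigma_0$ and $\sigma_2$. Hence $\sigma_4=\sigma_0\ne\sigma_2$.
\end{proof}

\section{Cocomparability Graphs without Forked Dominoes}\label{sec:forked}

Let $d_i$ be the first position at which $\sigma_i$ and $\sigma_{i+2}$ differ, with $d_i=\infty$ if they are equal.

\begin{proposition}\label{prop:forked}
Let $i\ge3$ and $d_i<\infty$. If no forked domino of $G$ contains a pair that flips at step $i-2$, then $d_{i-2}<d_i$.
\end{proposition}
\begin{proof}
By duality, assume that $i$ is even. Let $a$ and $b$ occupy position $d_i$ in $\sigma_i$ and $\sigma_{i+2}$ respectively. Then $(a,b)$ flips at step $i$. The sets $D(a)$ and $D(b)$ lie in the common prefix of the two orderings, so they are equal by Lemma~\ref{lem:flip}(ii). Thus $(b,a)$ flips at step $i-1$.

Let $(x_0,y_0)=(b,a),\dots,(x_k,y_k)$ be the ascent of this flip. Then $(y_k,x_k)$ flips at step $i-2$. We have $k\ge1$, since $(a,b)$ cannot flip at both steps $i-2$ and $i$. Write the descent of this last flip as $(y'_k,x'_k)=(y_k,x_k)$, $(y'_{k-1},x'_{k-1})$, and so on. We claim that for $j=k,\dots,1$,
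\begin{equation}\label{eq:link}
y_{j-1}\in D(x'_j)\setminus D(y'_j)\quad\text{and}\quad x_{j-1}\in D(y'_j)\setminus D(x'_j).
\end{equation}
In particular, \eqref{eq:link} shows that the descent continues past index $j$.

The claim holds for $j=k$. Assume it for some $j\ge2$. By the dual of Lemma~\ref{lem:flip}(ii), both $x'_j$ and $y'_j$ are above $x_{j-2}$ and $y_{j-2}$. So rungs $j-2$ and $j-1$ of the ascent, together with $x'_jy'_j$, form a domino $H$. Let $w=y'_{j-1}$. By symmetry between the rails, it suffices to prove that $x_{j-2}<w$ and $y_{j-2}\not<w$. This is clear if $w=y_{j-1}$, so assume otherwise.

We have $w<x'_j$, and $w$ is adjacent to $y'_j$. Hence $w\notin V(H)$, and $w$ is below none of $x_{j-2},y_{j-2},x_{j-1}$. It is not above $x_{j-1}$, since $x_{j-1}\not<x'_j$. It is not above $y_{j-1}$, since it is the first vertex of $\Delta(x'_j,y'_j)$ in a linear extension.

By hypothesis, if $w$ has exactly three neighbours on a square of $H$, then it is a twin of a vertex of $H$. That vertex can only be the one opposite to the non-neighbour of $w$ on the square. There are two cases.

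\textbf{(i)} The vertex $w$ is adjacent to $y_{j-1}$. Its only non-neighbour on the upper square is then $x'_j$, so $w$ is a twin of $y_{j-1}$. Thus $w$ is adjacent to $y_{j-2}$ and above $x_{j-2}$.

\textbf{(ii)} We have $w<y_{j-1}$. Then $y_{j-2}\not<w$, so $w$ is adjacent to $y_{j-2}$. If $w$ were also adjacent to $x_{j-2}$, its only non-neighbour on the lower square would be $y_{j-1}$, and $w$ would be a twin of $x_{j-2}$. But $y'_j$ is adjacent to $w$ and not to $x_{j-2}$. Hence $x_{j-2}<w$.

This proves the claim. For $j=1$ it gives $a\in D(x'_1)\setminus D(y'_1)$. The vertex $x'_0=\fst_i\Delta(x'_1,y'_1)$ lies in $D(y'_1)$, so $x'_0\prec_ia$. As $(y'_0,x'_0)$ flips at step $i-2$, the orderings $\sigma_{i-2}$ and $\sigma_i$ differ at or before the position of $x'_0$ in $\sigma_i$. Therefore $d_{i-2}<d_i$.
\end{proof}

A finite $d_i$ lies between $1$ and $n-1$. So if $G$ has no forked domino, then $d_{2n-1}=\infty$. Adding the $n$ discarded sweeps gives the last assertion of Theorem~\ref{thm:main}.

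\section{Permutation Graphs and the General Case}\label{sec:perm}

An even integer $T\ge2$ is \emph{steady} if every unordered pair that flips at some step $\ge T$ also flips at some step $\ge T+2$ of the same parity.

An acyclic orientation $\lhd$ of some of the edges of $G$ is \emph{coherent} if it satisfies the following rule.
\begin{itemize}
\item[$(\Gamma)$] If $uv$ is oriented, and $w$ is comparable to $u$ and adjacent to $v$, then $wv$ is oriented, and $w\lhd v$ if and only if $u\lhd v$.
\end{itemize}
A transitive orientation of a permutation graph is coherent. So is the reverse of any coherent orientation.

\begin{proposition}\label{prop:perm}
Let $T$ be steady. Suppose that some coherent orientation orients every pair that flips at a step $\ge T$. Then no pair flips at a step $\ge T$.
\end{proposition}

We prove this in Subsections~\ref{ss:greedy}--\ref{ss:end}, assuming for a contradiction that such a flip exists. The plan is to trace flips back in time, inside an extremal family of ladders, until we find a pair that flips in the same direction at steps $i-2$ and $i$.

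\subsection{Descents are shortest paths}\label{ss:greedy}

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[(i)]
\item If $a\lhd b\lhd c$, then $D(a)\cap D(c)\subseteq D(b)$ and $U(a)\cap U(c)\subseteq U(b)$.
\item Let $uv$ be oriented, let $i\ge1$ be even, and let $x=\fst_i(D(u)\setminus D(v))$. Then $D(x)\subseteq D(z)$ for every $z\in D(u)\setminus D(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A vertex $w$ below $a$ and $c$ but not below $b$ is adjacent to $b$. Then $(\Gamma)$ gives both $w\lhd b$ and $b\lhd w$, which is impossible.

(ii) Suppose that $p\in D(x)\setminus D(z)$. As $x\prec_iz$, the vertex $p'=\fst_i\Delta(x,z)$ lies in $D(z)\setminus D(x)$. Both $p$ and $p'$ lie in $D(u)$ and precede $x$, so both lie in $D(v)$. It follows that $zp$, $xp'$ and $xz$ are edges. Say $u\lhd v$. Then $(\Gamma)$ gives in turn $z\lhd v$, $z\lhd p$ and $z\lhd x$. It also gives $x\lhd v$, $x\lhd p'$ and $x\lhd z$, a contradiction.
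\end{proof}

\begin{lemma}\label{lem:greedy}
Let $(u_0,v_0),\dots,(u_m,v_m)$ be the descent of a flip at an even step $\ge T$. Put $R=D[\{u_0,v_0\}]$ and $B=D(u_m)$.
\begin{enumerate}[(i)]
\item Every $z\in R\setminus B$ satisfies $B\subseteq D(z)$.
\item If $z$ is joined to $\{u_0,v_0\}$ by a path of length $j$ in $G[R]$, then $B\subseteq D(z)$, and the inclusion is strict if $j<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(u_h,v_h)=(u_m,v_m)$ for $h>m$, and let $B_h=D(u_h)\cap D(v_h)$. Then $D(u_h)\cup D(v_h)\subseteq B_{h-1}$ for all $h\ge1$. We show by induction on $h\ge1$ that
\begin{equation}\label{eq:greedy}
z\in R\setminus B_{h-1}\quad\Longrightarrow\quad D(u_h)\subseteq D(z)\ \text{ or }\ D(v_h)\subseteq D(z).
\end{equation}
If $z\in\Delta(u_{h-1},v_{h-1})$, this is Lemma~\ref{lem:gamma}(ii). Otherwise $z$ is below neither $u_{h-1}$ nor $v_{h-1}$, and it suffices to show that $B_{h-1}\subseteq D(z)$. For $h=1$ this holds because $z\in\{u_0,v_0\}$. For $h\ge2$ and $z\notin B_{h-2}$ it holds by induction.

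In the remaining case, $z\in B_{h-2}\setminus B_{h-1}$. Then $h-1\le m$, and $z$ is adjacent to $u_{h-1}$ and $v_{h-1}$. If, say, $u_{h-2}\lhd v_{h-2}$, then $(\Gamma)$ gives $v_{h-1}\lhd z\lhd u_{h-1}$, and Lemma~\ref{lem:gamma}(i) applies. This proves \eqref{eq:greedy}, and (i) is the case $h=m+1$.

By \eqref{eq:greedy}, a vertex of $R\setminus B_{h-1}$ has no neighbour in $B_h$. Also, $u_0$ and $v_0$ have no neighbour in $B_0$. By induction on $j\ge1$, the vertex $z$ in (ii) thus lies outside $B_{j-1}$. So $D(z)$ contains $D(u_j)$ or $D(v_j)$, which is also true for $j=0$. Both of these sets contain $B$. If $j<m$, each of them also contains $v_{j+1}$ or $u_{j+1}$, and these two vertices are not in $B$.
\end{proof}

\subsection{Extremal ladders}\label{ss:extremal}

A \emph{bottom pair} is a pair $\{a,b\}$ with $D(a)=D(b)$ that flips at an even step $\ge T$. \emph{Top pairs} are defined dually. A ladder is \emph{active} if its bottom is a bottom pair and its top is a top pair. By $(\Gamma)$, all edges of an active ladder are oriented.

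By steadiness and Lemma~\ref{lem:flip}(i), a bottom pair also flips at an odd step $\ge T$, and the ascent of any such flip is active. The dual holds for top pairs. Any flip at a step $\ge T$ leads by its descent or ascent to a bottom or top pair, so active ladders exist. They have positive length, because two vertices with the same sets $D$ and $U$ are reversed by every sweep and never flip.

Choose an active ladder so that, in this order of priority, $I=D(x_0)$ is minimal under inclusion, $J=U(x_k)$ is minimal under inclusion, and the length $k$ is minimum. An active ladder with these same parameters $I,J,k$ is called \emph{extremal}. Put
\[
K=\{z:D(z)=I\},\qquad W=\{z:U(z)=J\}.
\]
Both sets are cliques of $G$. Moreover $K\cap I=W\cap J=\emptyset$.

\begin{lemma}\label{lem:extremal}
Let $\alpha\subseteq K$ be a bottom pair joined to $W$ by a path of length at most $k$ in $G[U[\alpha]]$. Then the ascent of every flip of $\alpha$ at an odd step $\ge T$ is extremal. No such path has length less than $k$, and every $z\in U[\alpha]\setminus J$ satisfies $J\subseteq U(z)$. The dual holds for top pairs in $W$.
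\end{lemma}
\begin{proof}
The ascent has parameters $I,J',k'$. The dual of Lemma~\ref{lem:greedy}(ii) gives $J'\subseteq J$, so $J'=J$ and $k'\ge k$ by our choice. The same lemma now shows that every such path has length at least $k'$, so $k'=k$. The last property is the dual of Lemma~\ref{lem:greedy}(i). For a top pair in $W$, the descent has parameters $I',J,k'$ with $I'\subseteq I$. Then $I'=I$, and the rest is the same.
\end{proof}

The lemma applies to the bottom and the top of every extremal ladder, using a rail as the path.

\begin{corollary}\label{cor:trace}
Let $u$ and $v$ be vertices of extremal ladders, possibly different ones, with $W\cap U(u)\ne W\cap U(v)$. For odd $i$, we have $u\prec_iv$ if and only if $\fst_i(W\cap\nabla(u,v))\in U(v)$.
\end{corollary}
\begin{proof}
Both $U(u)$ and $U(v)$ contain $J$. So by Lemma~\ref{lem:extremal}, every $z\in\nabla(u,v)$ satisfies $J\subseteq U(z)$. By Lemma~\ref{lem:rule}, those with $U(z)=J$ come first in $\sigma_i$.
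\end{proof}

We first dispose of short ladders. The argument resembles the sorting of rows and columns used for cobipartite graphs in \cite{CHMN}.

\begin{lemma}\label{lem:k1}
We have $k\ge2$.
\end{lemma}
\begin{proof}
Suppose that $k=1$. Divide the bottom vertices $a$ of extremal ladders into classes according to $W\cap U(a)$. By Corollary~\ref{cor:trace}, odd sweeps sort these vertices class by class. Even sweeps do so too, by Lemma~\ref{lem:rule}. For even $i\ge T$, let $r_i$ be the first rank at which the lists of classes in $\sigma_i$ and $\sigma_{i+2}$ differ. Some $r_i$ is finite, since the bottom of an extremal ladder meets two classes.

Let $i\ge T+2$ and $r_i<\infty$. Take $a$ and $b$ in the classes of rank $r_i$ in $\sigma_i$ and $\sigma_{i+2}$ respectively. Then $(b,a)$ flips at step $i-1$. Any vertex of $W\cap\nabla(a,b)$ is adjacent to $a$ or $b$, so by Lemma~\ref{lem:extremal} the ascent is an extremal ladder $(b,a),(x,y)$. Next, $(y,x)$ flips at step $i-2$, and its descent is an extremal ladder $(y,x),(a',b')$.

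Here $a,a'\in D(x)\setminus D(y)$, while $b'=\fst_i\Delta(x,y)$ lies in $D(y)\setminus D(x)$. So the class of $b'$ precedes that of $a$ in $\sigma_i$, and it differs from that of $a'$. As $(a',b')$ flips at step $i-2$, we get $r_{i-2}<r_i$.

Hence $r_T$ is finite and smaller than every later $r_i$. Two vertices from the classes of rank $r_T$ in $\sigma_T$ and $\sigma_{T+2}$ then flip at step $T$ and at no later even step. This contradicts steadiness.
\end{proof}

\subsection{Standard rails}\label{ss:rails}

For an extremal ladder $\Lambda$ with bottom $\alpha$ and top $\gamma$, let
\[
A(\Lambda)=K\cap D[\gamma],\qquad C(\Lambda)=W\cap U[\alpha].
\]
A vertex $w\in W$ is never equal to or below a non-top vertex of $\Lambda$, since otherwise $U(w)=J$ would meet $\gamma$. Also, by Lemma~\ref{lem:extremal}, no vertex of $C(\Lambda)$ is adjacent to a vertex of rungs $0,\dots,k-2$. With the dual statements, this gives:
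\begin{equation}\label{eq:layers}
\begin{gathered}
\text{rungs $0,\dots,k-2$ are below all of $C(\Lambda)$,}\\
\text{rungs $2,\dots,k$ are above all of $A(\Lambda)$.}
\end{gathered}
\end{equation}

Fix an extremal ladder maximizing $|A(\Lambda)|+|C(\Lambda)|$, and call its two sets $A$ and $C$. An extremal ladder with these same two sets is \emph{standard}, and so are its rails.

A rail $g=g_0\dots g_k$ of an extremal ladder is \emph{left} if $g_1\lhd g_0$, and \emph{right} otherwise; this is its \emph{side}. By $(\Gamma)$, the orientation alternates along a rail, and the two rails of a ladder have opposite sides. For a standard rail $g$, put
\[
D_g=K\cap D(g_1),\qquad U_g=W\cap U(g_{k-1}).
\]
These are nonempty proper subsets of $A$ and $C$ respectively.

If $g$ is left and $a'\in A\setminus D_g$, then $a'$ is adjacent to $g_1$ and below $g_2$. Hence $g_1\lhd a'$, and $(\Gamma)$ gives:
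\begin{equation}\label{eq:side}
\text{if $g$ is left, $a\in D_g$ and $a'\in A\setminus D_g$, then $a\lhd a'$.}
\end{equation}
For a right rail, the conclusion is $a'\lhd a$. Consequently the sets $D_g$ of standard rails on one side form a chain under inclusion, and those of rails on opposite sides are incomparable. Dually, the same holds for the sets $U_g$.

\begin{lemma}\label{lem:standard}
Let $\{a,b\}\subseteq A$ be a bottom pair. Let $e$ and $e'$ be the rails of the ascent of one of its flips at an odd step $\ge T$, with $e_0=b$ and $e'_0=a$. Suppose that there are standard rails $g,h$ on opposite sides such that
\[
a\in D_g,\qquad b\in D_h\setminus D_g,\qquad U(e'_1)\subseteq U(h_1).
\]
Then the ascent is standard, and $e$ is on the side of $g$. Moreover, if $f$ is a standard rail on the side of $e$ with $U(e_1)\subseteq U(f_1)$, then $U_e\subseteq U_f$. The same holds for $e'$ in place of $e$.
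\end{lemma}
\begin{proof}
Let $\alpha=\{a,b\}$, and let $\Lambda$ be the ascent. By \eqref{eq:layers}, the path $bg_1\dots g_k$ lies in $U[\alpha]$. So $\Lambda$ is extremal by Lemma~\ref{lem:extremal}. By \eqref{eq:side} and $(\Gamma)$, each of $e$ and $g$ is left exactly when $a\lhd b$.

Let $f$ be as in the statement. We show by induction that $U(e_j)\subseteq U(f_j)$ for $1\le j\le k-1$. For $l\ge2$, the vertex $f_l$ is above $\alpha$. By Lemma~\ref{lem:extremal}, its distance from $\alpha$ in $G[U[\alpha]]$ is at least $l$. So it is neither equal nor adjacent to any vertex of the path $e'_0\dots e'_{l-2}$, and hence it is above all of them.

Assume the inclusion for some $j\le k-2$. We have just seen that $e'_{j-1}<f_{j+1}$ and $e'_j<f_{j+2}$. Suppose that $f_{j+1}$ is not above $e'_j$. Then these two vertices are adjacent, and $(\Gamma)$ gives
\[
e'_j\lhd f_{j+1}\iff e'_j\lhd e'_{j-1},\qquad\quad f_{j+1}\lhd e'_j\iff f_{j+1}\lhd f_{j+2}.
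\]
The two right-hand conditions are equivalent, because $e'$ and $f$ are on opposite sides and orientations alternate. This is a contradiction, so $f_{j+1}\in U(e'_j)$. Also $f_{j+1}\notin U(e_j)$, since $U(e_j)\subseteq U(f_j)$. The dual of Lemma~\ref{lem:gamma}(ii) now gives $U(e_{j+1})\subseteq U(f_{j+1})$, which completes the induction. The argument for $e'$ is the same.

It remains to show that $\Lambda$ is standard. Suppose that some $w\in C$ is above neither $a$ nor $b$. Then $w$ is adjacent to $a$, $b$, $g_1$ and $h_1$, and it is above $g_0$ and $h_0$. If, say, $g$ is left, then $(\Gamma)$ gives $g_1\lhd w\lhd h_1$, and then $a\lhd w\lhd b$. By Lemma~\ref{lem:gamma}(i), $g_k\in U(a)\cap U(b)\subseteq U(w)=J$, which is false. Hence $C\subseteq C(\Lambda)$.

We have $U(e_1)\subseteq U(g_1)$ by the dual of Lemma~\ref{lem:gamma}(ii), and $U(e'_1)\subseteq U(h_1)$ by hypothesis. So the induction above gives $e'_k>g_{k-1}$ and $e_k>h_{k-1}$. The dual of the previous paragraph therefore applies. A vertex $z\in A$ below neither $e_k$ nor $e'_k$ would lie between them in $\lhd$, and then $a\in D(e_k)\cap D(e'_k)\subseteq D(z)=I$, which is false. Hence $A\subseteq A(\Lambda)$. By maximality, both inclusions are equalities.
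\end{proof}

For standard rails $g,h$ on opposite sides, we say that $(g,h)$ \emph{flips} at an even step if $(g_1,h_1)$ does, and at an odd step if $(g_{k-1},h_{k-1})$ does. By the dual of Corollary~\ref{cor:trace}, for even $i$ we have
\begin{equation}\label{eq:contest}
g_1\prec_ih_1\iff\fst_i(D_g\triangle D_h)\in D_h .
\end{equation}
So flips at even steps depend only on $D_g$ and $D_h$. Dually, flips at odd steps depend only on $U_g$ and $U_h$.

\begin{lemma}\label{lem:witness}
Suppose that $(g,h)$ flips at an even step $i\ge T+1$. Put $X=D_g\setminus D_h$ and $Y=D_h\setminus D_g$. Then there are standard rails $g^*$ and $h^*$, on the sides of $g$ and $h$ respectively, such that:
\begin{enumerate}[(a)]
\item $(h^*,g^*)$ flips at step $i-1$;
\item for every standard rail $f$, if $D_f\cap(X\cup Y)=X$ then $U_{g^*}\subseteq U_f$, and if $D_f\cap(X\cup Y)=Y$ then $U_{h^*}\subseteq U_f$;
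\item either $D_{g^*}\cap Y=D_{h^*}\cap X=\emptyset$, or $D_{g^*}\cap D_{h^*}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reversing $\lhd$ if needed, assume that $g$ is left. By \eqref{eq:side}, all edges between $X$ and $Y$ are oriented from $X$ to $Y$. The rail $f$ in (b) is left in the first case and right in the second.

By \eqref{eq:contest}, the first vertex of $X\cup Y$ is in $Y$ for $\sigma_i$ and in $X$ for $\sigma_{i+2}$. Choose $y$ to be $\lhd$-minimal among the vertices of $Y$ that precede all of $X$ in $\sigma_i$. Choose $x$ to be $\lhd$-maximal among the vertices of $X$ that precede all of $Y$ in $\sigma_{i+2}$. Then $(y,x)$ flips at step $i$, and $(x,y)$ flips at step $i-1$. The next rung of its ascent consists of
\[
p=\fst_{i-1}\nabla(x,y)\in U(y)\setminus U(x),\qquad q=\fst_{i+1}\nabla(x,y)\in U(x)\setminus U(y).
\]
The dual of Lemma~\ref{lem:gamma}(ii) gives $U(p)\subseteq U(h_1)$. So by Lemma~\ref{lem:standard} this ascent is standard, with a left rail $e=yq\dots$ and a right rail $e'=xp\dots$. The same two lemmas show that $g^*=e$ and $h^*=e'$ satisfy (b), and they clearly satisfy (a). If $D(q)\cap Y=D(p)\cap X=\emptyset$, we are done.

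Otherwise, assume that $Y'=D(q)\cap Y$ is nonempty. The other case is symmetric, under exchanging the two sides and exchanging $\sigma_{i-1},\sigma_i$ with $\sigma_{i+1},\sigma_{i+2}$. Let $x'=\fst_iX$. Each $y'\in Y'$ satisfies $y'\lhd y$, by \eqref{eq:side} applied to $e$. By the choice of $y$ we get $y\prec_ix'\prec_iy'$, and therefore
\[
y'\prec_{i-1}x'\prec_{i-1}y .
\]
Let $p'=\fst_{i-1}\nabla(x',y)$, which lies in $U(y)\setminus U(x')$.

We claim that $p'$ is above no vertex $y'\in Y'$. Indeed, $w=\fst_{i-1}\nabla(x',y')$ lies in $U(x')\setminus U(y')$. Since $x'\lhd y'\lhd y$, Lemma~\ref{lem:gamma}(i) gives $w\notin U(y)$. Hence $p'\prec_{i-1}w$, so $p'\notin\nabla(x',y')$. As $p'\notin U(x')$, the claim follows.

Fix $y'\in Y'$. By Lemma~\ref{lem:gamma}(i), the set $S=U(y)\setminus U(y')$ is disjoint from $U(x')$ and from $U(x)$. It contains $p'$, so $p'=\fst_{i-1}S$. Since $y'\prec_{i-1}y$, this gives $p'=\fst_{i-1}\nabla(y',y)$. In $\sigma_{i+1}$, the vertex $q\in U(y')\setminus U(y)$ precedes all of $S$. So $q'=\fst_{i+1}\nabla(y',y)$ lies in $U(y')\setminus U(y)$. Thus $(y',y)$ flips at step $i-1$, it is a bottom pair, and the next rung of its ascent is $(p',q')$.

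The dual of Lemma~\ref{lem:gamma}(ii), applied to the edge $x'y$, gives $U(p')\subseteq U(f_1)$ whenever $D_f\cap(X\cup Y)=Y$, and in particular for $f=h$. So Lemma~\ref{lem:standard} applies with $a=y'$, $b=y$ and the rails $e,h$. It shows that this new ascent is standard, with a left rail $g^*=yq'\dots$ and a right rail $h^*=y'p'\dots$. As $x\lhd y'$ and $y'\in D_{g^*}$, we have $x\in D_{g^*}$ by \eqref{eq:side}. So $q'\in\nabla(x,y)$, which forces $q'=q$. Properties (a) and (b) now follow as before.

Finally, suppose that $z\in D_{g^*}\cap D_{h^*}$. Since $h^*$ is right and $y'\notin D_{h^*}$, we have $y'\lhd z$. By \eqref{eq:side}, either of $z\in D_g$ and $z\notin D_h$ would give $z\lhd y'$. So $z\in Y\cap D(q)=Y'$, while $z<p'$. This contradicts the claim, and (c) follows.
\end{proof}

We call $(h^*,g^*)$ a \emph{witness} of the flip. Flips at odd steps $\ge T+1$ have witnesses by duality. Taking $f=g$ and $f=h$ in (b) gives $U_{g^*}\subseteq U_g$ and $U_{h^*}\subseteq U_h$.

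\subsection{Proof of Proposition \ref{prop:perm}}\label{ss:end}

A set $Z$ of standard rails is \emph{closed} if two of its rails flip at some step $\ge T$, and if it contains a witness of every flip of two of its rails at a step $\ge T+1$.

The set of all standard rails is closed. Indeed, witnesses exist by Lemma~\ref{lem:witness}. Also, the bottom of a standard ladder flips at an odd step $\ge T$, and by Lemmas~\ref{lem:gamma}(ii) and~\ref{lem:standard} its ascent consists of two standard rails that flip.

Let $Z$ be a minimal closed set. Every rail of $Z$ flips with another rail of $Z$ at a step $\ge T$, since otherwise it could be deleted. Let $g^\circ$ and $h^\circ$ be a left and a right rail of $Z$ whose sets $D_{g^\circ}$ and $D_{h^\circ}$ are the smallest on their sides. Put $X^\circ=D_{g^\circ}\setminus D_{h^\circ}$ and $Y^\circ=D_{h^\circ}\setminus D_{g^\circ}$.

\medskip
\noindent\textbf{Claim 1.} \emph{The rails $g^\circ$ and $h^\circ$ flip at an even step $\ge T$.}

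By steadiness, $g^\circ$ flips with a rail of $Z$ at a step $\ge T+2$. If that step is odd, a witness in $Z$ flips at an even step, and its left rail $g^*$ has $D_{g^*}\subseteq D_{g^\circ}$, hence $D_{g^*}=D_{g^\circ}$. In both cases, \eqref{eq:contest} gives a right rail $h\in Z$ and an even $i\ge T$ with $\fst_i(D_{g^\circ}\triangle D_h)\in D_{g^\circ}$. As $D_{h^\circ}\subseteq D_h$, this vertex lies in $X^\circ$ and precedes all of $Y^\circ$. So $h^\circ_1\prec_ig^\circ_1$. By symmetry, $g^\circ_1\prec_{i'}h^\circ_1$ for some even $i'\ge T$. The claim follows.

\medskip
\noindent\textbf{Claim 2.} \emph{For $f\in Z$, the set $D_f\cap(X^\circ\cup Y^\circ)$ equals $X^\circ$ if $f$ is left, and $Y^\circ$ if $f$ is right.}

Every left $f\in Z$ has $X^\circ\subseteq D_f$, and every right one has $Y^\circ\subseteq D_f$. Let $Z'$ consist of the left rails of $Z$ with $D_f\cap Y^\circ=\emptyset$ and the right rails of $Z$ with $D_f\cap X^\circ=\emptyset$. It suffices to show that $Z'$ is closed. It contains $g^\circ$ and $h^\circ$, which flip by Claim~1.

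Consider a flip of a left rail $g\in Z'$ and a right rail $h\in Z'$ at a step $\ge T+1$, with a witness formed by $g^*,h^*\in Z$. If the step is odd, then $D_{g^*}\subseteq D_g$ and $D_{h^*}\subseteq D_h$, so $g^*,h^*\in Z'$. If it is even, note that $X^\circ\subseteq D_g\setminus D_h$ and $Y^\circ\subseteq D_h\setminus D_g$. So the first alternative of Lemma~\ref{lem:witness}(c) gives $g^*,h^*\in Z'$. The second alternative does too, because $X^\circ\subseteq D_{g^*}$ and $Y^\circ\subseteq D_{h^*}$. This proves the claim.

\medskip
The dual of Claim~2 holds for a left rail $g^\bullet$ and a right rail $h^\bullet$ of $Z$ with smallest sets $U_{g^\bullet}$ and $U_{h^\bullet}$.

By Claim~1 and steadiness, $g^\circ$ and $h^\circ$ flip at an even step $i\ge T+2$, say in the order $(g^\circ,h^\circ)$. Let $(h^*,g^*)$ be a witness in $Z$. By Claim~2, Lemma~\ref{lem:witness}(b) applies to $f=g^\bullet$ and to $f=h^\bullet$. So $U_{g^*}=U_{g^\bullet}$ and $U_{h^*}=U_{h^\bullet}$, and therefore $(h^\bullet,g^\bullet)$ flips at step $i-1$. The dual argument then shows that $(g^\circ,h^\circ)$ flips at step $i-2$.

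The flip at step $i-2$ gives $h^\circ_1\prec_ig^\circ_1$, while the flip at step $i$ gives $g^\circ_1\prec_ih^\circ_1$. This contradiction proves Proposition~\ref{prop:perm}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

For even $T\ge2$, consider the combinations of an unordered pair and a parity such that the pair flips at some step $\ge T$ of that parity. There are at most $n(n-1)$ of them, and their set can only shrink as $T$ grows. So some $T\le2+2n(n-1)$ is steady.

Call a pair \emph{late} if it flips at a step $\ge T$. We show that there is no late pair. This gives $\sigma_T=\sigma_{T+2}$, which suffices: counting the $n$ discarded sweeps, we have $n+T\le2n^2$. The period is not $1$, since each sweep starts with the last vertex of the previous one.

Suppose that there is a late pair, and let $M$ be a minimal module containing one. Then $G[M]$ is connected, since late pairs are edges and the components of $G[M]$ are modules. So each vertex outside $M$ is above all of $M$, below all of $M$, or adjacent to all of $M$. Consequently Lemma~\ref{lem:rule} holds for the restrictions of $<$ and of the sweeps to $M$, and $T$ remains steady. We may therefore assume that $M=V(G)$, so that no proper module contains a late pair.

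If $\overline G$ is disconnected, any union of its components is a module, so it has exactly two components. Otherwise, consider the maximal proper modules. In both cases $V(G)$ is partitioned into proper modules, and every late pair joins two different parts. The quotient $Q$ is isomorphic to an induced subgraph of $G$, and is either $K_2$ or prime.

Suppose first that $Q$ has a transitive orientation. Orient the edges of $G$ between different parts accordingly. This orientation is acyclic. In rule $(\Gamma)$, the vertex $w$ is not in the part of $v$, as it is not adjacent to $u$. So either $w$ is in the part of $u$, or the three parts form an induced path of $Q$. In both cases the rule holds. Proposition~\ref{prop:perm} now gives a contradiction.

Otherwise $Q$ is prime and is not a permutation graph, so it contains no forked domino. A forked domino of $G$ containing a late pair would meet at least two parts. Being prime, it would have at most one vertex in each part, and so it would appear in $Q$. Hence Proposition~\ref{prop:forked} applies at every step $\ge T+2$.

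Let $i\in\{T,T+1\}$ have the parity of some flip at a step $\ge T$. Then $d_i$ is finite and smaller than all of $d_{i+2},d_{i+4},\dots$. The two vertices at position $d_i$ in $\sigma_i$ and $\sigma_{i+2}$ flip at step $i$, and at no later step of the same parity. This contradicts steadiness.\qed

\section{Conclusion \& Perspectives}\label{sec:conclusion}

Corollary~\ref{cor:main} and Proposition~\ref{prop:example} show that the conjecture of Dusart and Habib holds for all orders of dimension at most $d$ exactly when $d\le2$. The graph of Proposition~\ref{prop:example} has no independent set of size $4$, so it contains no ladder of length $3$. Hence excluding longer ladders, as suggested in \cite{CHMN}, does not suffice to extend the domino-free theorem.

We have not characterized the cocomparability graphs with $\LexCycle=2$: the hypothesis of Theorem~\ref{thm:main} is only shown to be sufficient. One natural extension concerns the \emph{antenna}, which is a house with a pendant edge attached to its roof. This graph is not a permutation graph, and it is the configuration ruled out in the proof of Lemma~\ref{lem:gamma}(ii). Our argument needs the left and right sides given by an orientation, and does not settle the following.

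\begin{question}
Do all antenna-free cocomparability graphs on at least two vertices have $\LexCycle=2$?
\end{question}

There is also a gap between our quadratic upper bound and the linear lower bound on the number of sweeps.

\begin{question}
Do $O(n)$ sweeps always suffice to reach the cycle on a permutation graph?
\end{question}

\end{document}
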